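\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\def\D{\mathbb{D}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\UU{\mathcal{U}}
\def\MM{\mathcal{M}}
\def\KK{\mathcal{K}}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\pp{\mathbf{p}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Limit functions of Taylor series}
\author{Claude}
\date{Autonomous unpublished manuscript}

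\begin{abstract}
Given a simply connected domain $\Omega\neq\C$ and an arbitrary sequence of polynomials, we construct a function holomorphic in $\Omega$ whose Taylor partial sums have exactly the same subsequential limits as this sequence, simultaneously on all non-separating continua outside $\Omega$. We deduce a characterization of the families of continua on which a Taylor series can be universal, and we answer two questions of Charpentier and Mouze on universal Taylor series. At single points the situation is the opposite. We prove that the partial sums of every overconvergent power series are dense in $\C$ at each point of a set of positive area. In particular, the first result fails at almost every point outside the unit disc.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\neq\C$ be a simply connected domain containing $0$, for instance the unit disc $\D$, and let $H(\Omega)$ be the Fr\'echet space of holomorphic functions on $\Omega$. We write $S_n(f)$ for the $n$th partial sum of the Taylor series of $f$ at $0$. For a compact set $K$ with connected complement, $A(K)$ is the space of functions continuous on $K$ and holomorphic in its interior. The behaviour of the series on $K$ is recorded by its set of \emph{limit functions}
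\[
\omega(f,K):=\{h\in A(K):\ S_{n_k}(f)\to h\text{ uniformly on }K\text{ for some }n_k\to\infty\}.
\]
Since the work of Porter, Jentzsch and Ostrowski on overconvergence, it has been known that this set can be non-empty when $K$ lies outside the disc of convergence. Following Luh \cite{Luh} and Chui and Parnes \cite{CP1}, Nestoridis \cite{Nes} proved that it can be as large as possible: a generic $f\in H(\D)$ satisfies $\omega(f,K)=A(K)$ for all compact sets $K\subset\C\setminus\D$ with connected complement. These functions are the \emph{universal Taylor series}, and their class is denoted by $\UU(\D)$. The same theorem holds in every $\Omega$ as above, see \cite{MN}.

Much less is known about what can happen between the two extremes $\omega(f,K)=\emptyset$ and $\omega(f,K)=A(K)$. Runge's theorem creates limit functions, but it says nothing about the partial sums that cut through an approximating polynomial, and these may create further limits. Chui and Parnes \cite{CP2} showed that the limit set at one given point outside $\overline\D$ can be any closed set. Kahane and Melas \cite{KM} built a series of radius $0$ that is universal on certain circular sets but on no set with interior points. For Abel universal functions, where dilations replace partial sums, Charpentier and Mouze \cite{CM} showed that the theorems of Bourdon--Feldman \cite{BF} and Costakis--Peris \cite{Cos,Per} have no analogue: a somewhere dense orbit need not be dense, and two non-dense orbits can have a dense union. They left the case of universal Taylor series open. They also asked whether a series that is universal separately inside and outside a circle must be universal across it \cite[Question 4.7]{CM}. Charpentier and Maronikolakis \cite{ChMa}, extending work of Mouze on formal series, settled the first problem on one particular disc $K$, and asked about prescribed compact sets.

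Our first goal is to describe all the possibilities. We show that, on continua, being the sequence of partial sums of a function of $H(\Omega)$ imposes no restriction at all (Theorem \ref{transfer}):
\begin{quote}
\emph{For every sequence $(p_k)_k$ of polynomials there is $f\in H(\Omega)$ such that, on every continuum $K\subset\C\setminus\Omega$ with connected complement, the sequences $(S_n(f))_n$ and $(p_k)_k$ have the same limit functions.}
\end{quote}
Here and below, a continuum has more than one point. The existence of universal Taylor series is the case where $(p_k)_k$ enumerates the polynomials with rational coefficients. It follows that every closed subset of $A(K)$ is of the form $\omega(f,K)$. It also follows that the families of continua on which a Taylor series can be universal are exactly the $G_\delta$ families for the upper Vietoris topology. Both questions of \cite{CM} receive a negative answer, and the result of \cite{ChMa} extends to every $K\subset \C\setminus\Omega$ with connected complement that is not totally disconnected.

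\medskip

One may suspect that the restriction to continua is only technical. Our second goal is to show that it is not. Recall that a power series of radius $1$ is \emph{overconvergent} if a subsequence of its partial sums converges uniformly near some point of the unit circle $\T$. We prove the following (Theorem \ref{rigid} and Corollary \ref{over}):
\begin{quote}
\emph{For every overconvergent power series $f$, the set of points $z$ such that $\{S_n(f)(z):n\in\N\}$ is dense in $\C$ has positive area.}
\end{quote}
Thus the classical examples of overconvergence are already pointwise universal on large sets. Moreover, if a series of radius $1$ has at least one limit function on each non-separating continuum outside $\D$, then its partial sums are dense at almost every point outside $\D$. Pointwise universality inside the domain of holomorphy was known as a generic property on small sets \cite{BMM}, whereas our result concerns each individual series. Overconvergent series have Hadamard--Ostrowski gaps, and in the absence of such gaps the partial sums tend to $\infty$ in capacity on large compact sets outside $\overline\D$ \cite{KMN}.

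The first theorem rests on the polynomials $R(1-q^M)$, where $R$ is rational and $q$ is a polynomial. All their high partial sums satisfy differential equations of the same simple form, which prevent them from creating new limits. To handle the low partial sums we add an explicit dominant term, an idea that goes back to Mouze and is used in \cite{ChMa}. The second theorem rests on an inequality for coefficients: if a polynomial is bounded on an arc of $\T$, its coefficients must decrease through a fixed proportion of all orders of magnitude. The proof uses interpolation by functions of exponential type and subharmonic majorants, which are classical tools of Beurling--Malliavin theory \cite{Koo}.

\medskip

Section \ref{prelim} fixes the notation. Section \ref{sec-transfer} contains the construction of series with prescribed limit functions, and Section \ref{sec-univ} its consequences for universality. Section \ref{sec-over}, whose main theorem is independent of these two sections, is about overconvergence.

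\section{Preliminaries}\label{prelim}

We write $D(a,r)$ for an open disc, $\|\cdot\|_K$ for the supremum norm on $K$, and $|E|$ for the Lebesgue measure of $E\subset\R$. A \emph{continuum} is a compact connected set with more than one point.

\begin{defi}
We denote by $\MM(\Omega)$ the family of non-empty compact sets $K\subset\C\setminus\Omega$ with connected complement, and by $\KK(\Omega)$ the family of those which are finite unions of continua. A function $f\in H(\Omega)$ is \emph{$K$-universal} if $\omega(f,K)=A(K)$. For a sequence $\pp=(p_k)_k$ of polynomials, $\omega(\pp,K)$ is the set of uniform limits on $K$ of subsequences of $\pp$.
\end{defi}

The following notation and standard facts are used throughout.
\begin{itemize}
\item $(\vp_j)_j$ enumerates the polynomials with coefficients in $\mathbb{Q}+i\mathbb{Q}$.
\item $(L_j)_j$ is a sequence in $\MM(\Omega)$ such that every member of $\MM(\Omega)$ is contained in some $L_j$. One can take the non-empty sets of the form $\{z\notin\Omega:|z|\le N,\ \dist(z,\gamma)\geq1/s\}$, where $N,s$ are positive integers and $\gamma$ is a polygonal path with rational vertices from $0$ to $N+1$.
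\item The union of two disjoint compact sets with connected complements has connected complement.
\item (Boundary bumping \cite[Chapter V]{Nad}.) If $K$ is a continuum, $z\in K$ and $\diam K>2\delta$, then there is a continuum $\Gamma$ with
\begin{equation}\label{bump}
z\in\Gamma\subset K\cap\overline{D(z,\delta)}\quad\text{and}\quad\diam\Gamma\geq\delta.
\end{equation}
\item The continua of diameter at least $\delta$ in a given compact set form a compact space for the Hausdorff metric.
\end{itemize}

\section{Taylor series with prescribed limit functions}\label{sec-transfer}

\begin{thm}\label{transfer}
Let $\pp=(p_i)_i$ be any sequence of polynomials. There is a dense set of functions $f\in H(\Omega)$ such that
\begin{enumerate}[(a)]
\item $\omega(f,K)\supset\omega(\pp,K)$ for every $K\in\MM(\Omega)$;
\item $\omega(f,K)=\omega(\pp,K)$ for every $K\in\KK(\Omega)$.
\end{enumerate}
\end{thm}

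Every partial sum of $f$ will be close to the sum of a polynomial constructed earlier and of an error which is nowhere close to a non-zero constant along a continuum. To make this precise we need an absolute constant, which comes from the next lemma.

\begin{lemma}\label{expo}
There is an absolute constant $C_0\geq12$ with the following property. Let $0<|b|\le|a|$, let $\Psi\not\equiv0$ be an entire solution of $\Psi''-(a+b)\Psi'+ab\Psi=0$, and let $\Gamma\ni0$ be a continuum with $\diam\Gamma>2/|b|$. Then $C_0\|\Psi-\Psi(0)\|_\Gamma>|\Psi(0)|$.
\end{lemma}

\begin{proof}
After rescaling, $|a|=1$. A non-zero entire function does not vanish identically on a continuum. By compactness there is therefore an absolute constant $C\geq1$ such that
\[
|Z(\xi)|+|Z'(\xi)|+|Z''(\xi)|\le C\|Z\|_{\Gamma'}
\]
whenever $|b|\le|a|=1$, $Z'''-(a+b)Z''+abZ'=0$, and $\Gamma'\subset\overline{D(\xi,1)}$ is a continuum of diameter at least $1$. Put $C_0=12C$.

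The lemma is clear if $\Psi(0)=0$. Suppose then that $\Psi(0)=1$ and $\|\Psi-1\|_\Gamma\le1/C_0$. Taking $Z=\Psi-1$ and using \eqref{bump}, we get $|\Psi'|,|\Psi''|\le1/12$ on $\Gamma$. The equation at $0$ now gives $|b|\le1/4$. Hence
\[
\Psi_1:=\frac{\Psi'-b\Psi}{a-b}=\frac{\Psi''-b\Psi'}{a(a-b)}
\]
satisfies $\|\Psi_1\|_\Gamma\le1/4$. The function $\Psi-\Psi_1$ is of the form $ce^{b\xi}$ and maps $\Gamma$ into $D(1,1/2)$. As $\Gamma$ is connected, taking logarithms gives $|b|\diam\Gamma\le2\log2<2$, a contradiction.
\end{proof}

\begin{defi}
Let $\psi$ be continuous on a compact set $Y$ and let $\delta>0$. A \emph{$\delta$-plateau} of $\psi$ in $Y$ is a continuum $\Gamma\subset Y$ such that
\[
\diam\Gamma\geq\delta\quad\text{and}\quad C_0\diam\psi(\Gamma)<\min_\Gamma|\psi|.
\]
\end{defi}

The zero function has no plateau. A function without plateaux can only be close to a slowly varying function if both are small:

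\begin{lemma}\label{compare}
Assume that $\psi$ has no $\delta$-plateau in $Y$. Let $K\subset Y$ be a continuum with $\diam K>2\delta$, and let $u$ be continuous on $K$, with $|u(z)-u(z')|\le\e$ whenever $|z-z'|\le2\delta$. Then
\[
\|u\|_K\le(2C_0+1)(\|\psi-u\|_K+\e).
\]
\end{lemma}

\begin{proof}
Let $\eta=\|\psi-u\|_K$, let $z\in K$ and take $\Gamma$ as in \eqref{bump}. Then $\diam\psi(\Gamma)\le2\eta+\e$, so $|\psi(z')|\le C_0(2\eta+\e)$ for some $z'\in\Gamma$. Finally $|u(z)|\le|\psi(z')|+\eta+\e$.
\end{proof}

We now give two families of functions without plateaux.

\begin{lemma}\label{powers}
Let $q$ be a non-constant polynomial, let $u$ be continuous and zero-free on a compact set $Y$, and let $\delta>0$. For all large $M$, no function of the form $\psi=c\,u\,q^M(1+\vartheta)$, with $c\in\C$ and $\vartheta$ continuous, $\|\vartheta\|_Y\le1/10$, has a $\delta$-plateau in $Y$.
\end{lemma}

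\begin{proof}
Decreasing $\delta$, we may assume that $|u(z)/u(z')-1|\le1/10$ when $|z-z'|\le2\delta$. If $\psi$ has a $\delta$-plateau, then by \eqref{bump} it has one, say $\Gamma$, of diameter at most $2\delta$. Fix $z_1\in\Gamma$. On $\Gamma$ we have $|\psi/\psi(z_1)-1|\le1/10$, and therefore
\[
\left|(q/q(z_1))^M-1\right|\le(11/10)^2(11/9)-1<1/2.
\]
Since $\Gamma$ is connected, $\diam q(\Gamma)=O(1/M)$. But, by compactness, $\diam q(\Gamma)$ is bounded below over all continua $\Gamma\subset Y$ of diameter at least $\delta$.
\end{proof}

\begin{lemma}\label{ode}
Let $R\not\equiv0$ be a rational function with no pole in $Y\cup\{0\}$, where $Y$ is compact. Let $q$ be a non-constant polynomial such that $q(0)=0$ and $R(1-q)$ is a polynomial. Let $\delta>0$. Then, for all large $M$ and all $n\geq M$, the function
\[
\psi=S_n\big(R(1-q^M)\big)-R
\]
has no $\delta$-plateau in $Y$.
\end{lemma}

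\begin{proof}
The function $F=R(1-q^M)$ is a polynomial of degree $O(M)$, so it is enough to consider $M\le n\le CM$, with $C$ fixed. Put
\[
a=\frac{R'}{R}+M\frac{q'}{q},\qquad \rho=z^{-n}(\psi'-a\psi).
\]
We claim that the degree of the rational function $\rho$ is bounded independently of $M$ and $n$. Indeed, $(Rq^M)'=aRq^M$, and $\psi+Rq^M=S_n(F)-F=O(z^{n+1})$ at $0$, where $a$ has a simple pole. So $\rho$ has no pole at $0$. At infinity, $\psi=O(z^n)$ for large $M$ and $a=O(1/z)$, so $\rho$ vanishes there. Elsewhere, $\rho$ can only have poles at the zeros and poles of $qR$, and their orders are bounded. This proves the claim.

Put $b=n/z+\rho'/\rho$, or $b=n/z$ if $\rho\equiv0$. With $\chi=z^n\rho$ we have
\begin{equation}\label{system}
\psi'=a\psi+\chi,\qquad\chi'=b\chi.
\end{equation}

Suppose that, for a sequence of values of $M$ tending to infinity and suitable $n$, the function $\psi$ has a $\delta$-plateau $\Gamma_M$. The zeros and poles of $q$, $q'$, $R$ and (if it is not zero) $\rho$ are bounded in number. Since $\Gamma_M$ is connected and has diameter at least $\delta$, it contains a point $z_M$ whose distance to all of them is bounded below. Passing to a subsequence, we assume that $z_M\to z_*$ and $n/M\to x\geq1$. Locally uniformly for $\xi\in\C$,
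\[
\frac{a(z_M+\xi/M)}{M}\to a_*:=\frac{q'(z_*)}{q(z_*)}\neq0,\qquad
\frac{b(z_M+\xi/M)}{M}\to b_*:=\frac{x}{z_*}\neq0.
\]
Divide the pair $\big(\psi(z_M+\xi/M),\ \chi(z_M+\xi/M)/M\big)$ by its norm at $\xi=0$, which is not zero. By \eqref{system}, a subsequence converges locally uniformly to a non-zero solution $(\Psi,\Phi)$ of $\Psi'=a_*\Psi+\Phi$, $\Phi'=b_*\Phi$. Thus $\Psi\not\equiv0$ and $\Psi''-(a_*+b_*)\Psi'+a_*b_*\Psi=0$.

Let $\Lambda=3/\min(|a_*|,|b_*|)$. By \eqref{bump}, for large $M$ the set $M(\Gamma_M-z_M)$ contains a continuum through $0$, contained in $\overline{D(0,\Lambda)}$ and of diameter at least $\Lambda$. Let $\Gamma$ be a Hausdorff limit of these continua. The plateau inequality gives $C_0\|\Psi-\Psi(0)\|_\Gamma\le|\Psi(0)|$, which contradicts Lemma \ref{expo}.
\end{proof}

The inductive step of the construction passes from one polynomial to another while controlling every intermediate partial sum.

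\begin{prop}\label{bridge}
Let $X\subset\Omega$ and $Y\subset\C\setminus\Omega$ be compact, and let $L\in\MM(\Omega)$ be contained in $Y$. Let $P,p$ be polynomials, $m>\max(\deg P,\deg p,0)$ an integer, and $\delta,\e>0$. There is a polynomial $Q$ such that:
\begin{enumerate}
\item $Q-P=O(z^m)$ at $0$, $\|Q-P\|_X<\e$ and $\|Q-p\|_L<\e$;
\item for each $n\geq m$ there are $B\in\{P,p\}$ and a function $\psi$ with no $\delta$-plateau in $Y$ such that $\|S_n(Q)-B-\psi\|_Y<\e$;
\item for all large $n$, in which case $S_n(Q)=Q$, one can take $B=p$.
\end{enumerate}
\end{prop}

\begin{proof}
Enlarging $X$, we assume that it contains $0$ and has connected complement. Let $d=\dist(0,\partial\Omega)$. Choose $\zeta\notin X$ and $r$ with $|\zeta|<r<d$. For $\eta>0$ put
\[
E(z)=\frac{\eta z^m}{1-z/\zeta},\qquad e_n(z)=-E(z)(z/\zeta)^{n-m+1},
\]
so that $S_n(E)=E+e_n$ for $n\geq m$. By Lemma \ref{powers} there is $n_0$, independent of $\eta$, such that $e_n(1+\vartheta)$ has no $\delta$-plateau in $Y$ when $n\geq n_0$ and $\|\vartheta\|_Y\le1/10$. Fix $\eta$ so small that $\|E\|_{X\cup Y}<\e/4$ and $\|e_n\|_Y<\e/4$ for $m\le n<n_0$.

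Let $0<\eta'<\e/4$. Apply Runge's theorem to the function equal to $0$ near $X\cup\overline{D(0,r)}$ and to $(p-P)/z^m$ near $Y$, and multiply the result by $z^m$. We obtain a rational function $R_1=O(z^m)$ with
\[
\|R_1\|_{X\cup\overline{D(0,r)}}<\eta'\quad\text{and}\quad\|R_1+P-p\|_Y<\e/4.
\]
For $z\in Y$ we have $|z|\geq d$, so Cauchy's inequalities give $|S_n(R_1)(z)|\le\eta'\frac{d}{d-r}(|z|/r)^n$. On the other hand, $|e_n(z)|\geq c|z/\zeta|^n$ on $Y$, where $c>0$ depends neither on $n$ nor on $\eta'$. Taking $\eta'$ small enough, we therefore have
\begin{equation}\label{dominate}
|S_n(R_1)|\le|e_n|/10\quad\text{on }Y,\text{ for all }n\geq m.
\end{equation}

Let $R=P-p+E+R_1$. This function has a pole at $\zeta$ and no pole in $X\cup Y$. Moreover $\|R\|_Y<\e/2$ and $\|p+R-P\|_X<\e/2$. Let $\Pi$ be its denominator, normalized by $\Pi(0)=1$. Since $X\cup L$ has connected complement, we can approximate $(1/\Pi-1)/z$ on this set by a polynomial $v$ so well that
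\[
q:=1-\Pi\cdot(1+zv)
\]
satisfies $\|q\|_{X\cup L}\le1/2$. Then $q(0)=0$, $q(\zeta)=1$ and $R(1-q)$ is a polynomial. For a large integer $M>m$ we define
\[
Q=p+R(1-q^M).
\]
Property (1) holds as soon as $M$ is large enough.

If $m\le n<M$, then $S_n(Q)=p+S_n(R)=P+E+e_n+S_n(R_1)$. By \eqref{dominate}, property (2) holds with $B=P$, and with $\psi=0$ if $n<n_0$ and $\psi=e_n+S_n(R_1)$ if $n\geq n_0$. If $n\geq M$, then $S_n(Q)=p+R+\psi$, where $\psi$ is the function of Lemma \ref{ode}. So, for $M$ large, (2) holds with $B=p$. This also proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
List the pairs $(i,j)$ with $j\le i$ in lexicographic order as $(i_k,j_k)$, $k\geq1$, so that $i_k\to\infty$. Let $(X_k)_k$ be a compact exhaustion of $\Omega$, let $(\e_k)_k$ be a summable sequence of positive numbers, and put $Y_k=L_{j_k}\cup(\overline{D(0,k)}\setminus\Omega)$. Start with any polynomial $P_0$, and with $m_0=0$.

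Once $P_{k-1}$ is built, choose an integer $m_k>\max(m_{k-1},\deg P_{k-1},\deg p_{i_k})$. Choose $0<\delta_k\le1/k$ such that $P_{k-1}$ and $p_{i_k}$ vary by at most $\e_k$ between points of $Y_k$ at distance at most $2\delta_k$. Let $P_k$ be the polynomial $Q$ given by Proposition \ref{bridge} for the data $X_k$, $Y_k$, $L_{j_k}$, $P=P_{k-1}$, $p=p_{i_k}$, $m_k$, $\delta_k$, $\e_k$.

The sequence $(P_k)_k$ converges in $H(\Omega)$ to a function $f$ with $\|f-P_0\|_{X_1}\le\sum_k\e_k$. As $P_0$, $X_1$ and $\sum_k\e_k$ are arbitrary, the functions so obtained are dense. Furthermore,
\[
S_n(f)=S_n(P_k)\quad\text{for }n<m_{k+1},\qquad\text{and}\qquad S_{m_{k+1}-1}(f)=P_k.
\]

Let $K\in\MM(\Omega)$, say $K\subset L_j$. For every $i\geq j$ there is $k$ with $(i_k,j_k)=(i,j)$, and then $\|P_k-p_i\|_K<\e_k$. This gives (a).

Now let $K\in\KK(\Omega)$, and suppose that $S_n(f)\to h$ uniformly on $K$ along a subsequence. For $n$ in this subsequence, define $k=k(n)$ by $m_k\le n<m_{k+1}$, and let $B_n\in\{P_{k-1},p_{i_k}\}$ and $\psi_n$ be given by property (2). For large $n$ we have $K\subset Y_k$, and each of the finitely many continua that make up $K$ has diameter greater than $2\delta_k$. Moreover $\|\psi_n-(h-B_n)\|_K\to0$, and the oscillation of $h-B_n$ at scale $2\delta_k$ tends to $0$. Lemma \ref{compare}, applied on each of these continua, shows that $\|h-B_n\|_K\to0$.

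If $B_n=p_{i_k}$ infinitely often, then $h\in\omega(\pp,K)$. Otherwise $P_{k-1}\to h$ on $K$ along our subsequence. We then repeat the argument at stage $k-1$, using property (3), and obtain $p_{i_{k-1}}\to h$ on $K$. This proves (b).
\end{proof}

\begin{coro}
Let $K\in\KK(\Omega)$. The sets $\omega(f,K)$, $f\in H(\Omega)$, are exactly the closed subsets of $A(K)$.
\end{coro}

\begin{proof}
These sets are closed. Conversely, by Mergelyan's theorem and separability, every non-empty closed set is of the form $\omega(\pp,K)$. For the empty set, take $p_i=i$.
\end{proof}

\section{Sets of universality and multi-universality}\label{sec-univ}

We first determine where a Taylor series can be universal. We give $\KK(\Omega)$ the upper Vietoris topology, a basis of which consists of the families $\{K:K\subset V\}$ with $V\subset\C$ open.

\begin{thm}\label{families}
Let $\mathcal F\subset\KK(\Omega)$. There is $f\in H(\Omega)$ such that
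\[
\mathcal F=\{K\in\KK(\Omega):f\text{ is }K\text{-universal}\}
\]
if and only if $\mathcal F$ is a $G_\delta$ set. In that case $f$ can be chosen so that $\omega(f,K)$ is finite for all $K\in\KK(\Omega)\setminus\mathcal F$.
\end{thm}

\begin{proof}
By Mergelyan's theorem, $f$ is $K$-universal if and only if, for all $j$ and $s\geq1$, there is $n\geq s$ with $K\subset\{|S_n(f)-\vp_j|<1/s\}$. This is a $G_\delta$ condition on $K$.

Conversely, let $\mathcal F=\bigcap_n\mathcal O_n$, where the $\mathcal O_n$ are open and decreasing. If $\mathcal F$ is empty, take $f=0$. Otherwise, call a pair $(n,q)$ \emph{admissible} if $q$ is a non-constant polynomial from the list $(\vp_j)_j$ and every member of $\KK(\Omega)$ contained in $\{|q|\le1\}$ belongs to $\mathcal O_n$.

Hilbert's lemniscate theorem \cite[Theorem 5.5.8]{Ran} says that, if $K$ is compact with connected complement and $V\supset K$ is open, then some polynomial $q$ satisfies $|q|>\|q\|_K$ outside $V$. After a normalization and a small change of coefficients, it shows that for each $K\in\mathcal O_n$ there is an admissible pair $(n,q)$ with $\|q\|_K<1$.

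Let $(n_k,q_k)_{k\geq1}$ list the admissible pairs, each of them infinitely often. Choose $0<\delta_k\le1/k$ such that $\vp_{n_k}$ varies by at most $1/k$ between points of $\overline{D(0,k)}$ at distance at most $2\delta_k$. By Lemma \ref{powers}, choose $M_k\geq k$ such that $q_k^{M_k}$ has no $\delta_k$-plateau in $\overline{D(0,k)}$. Let $f$ be given by Theorem \ref{transfer} for
\[
p_k=\vp_{n_k}+q_k^{M_k}.
\]

If $K\in\mathcal F$, then every $\vp_n$ belongs to $\omega(\pp,K)$, so $f$ is $K$-universal. Suppose now that $K\notin\mathcal O_m$ and that $p_k\to h$ on $K$ along a subsequence. By Lemma \ref{compare}, $\vp_{n_k}\to h$ on $K$ along this subsequence, and hence $\|q_k^{M_k}\|_K\to0$. So eventually $K\subset\{|q_k|\le1\}$, which gives $K\in\mathcal O_{n_k}$ and $n_k<m$. Thus $h$ is one of the finitely many $\vp_n$ with $n<m$.
\end{proof}

Universality is therefore very far from being a local property. Here is an extreme example, which involves all compact sets in $\MM(\Omega)$. As in \cite{CM}, for $R\geq1$ let $\UU(\D,R)$ be the class of functions $f\in H(\D)$ that are $(K_1\cup K_2)$-universal whenever $K_1\subset\{|z|>R\}$ and $K_2\subset\{1\le|z|\le R\}$ are compact with connected complements.

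\begin{coro}
For every $K_0\in\KK(\Omega)$ there is $f\in H(\Omega)$ which is $K$-universal, for $K\in\MM(\Omega)$, exactly when $K$ does not contain $K_0$. In particular, $\UU(\D,R)\neq\UU(\D)$ for every $R\geq1$.
\end{coro}

\begin{proof}
Apply Theorem \ref{transfer} to the sequence $\pp$ of those $\vp_j$ for which $\|\vp_j\|_{K_0}>1$. If $z_0\in K_0\setminus K$, Mergelyan's theorem on $K\cup\{z_0\}$ gives $\omega(\pp,K)=A(K)$, so $f$ is $K$-universal. By (b), $0\notin\omega(f,K_0)$, so $f$ is not $K$-universal when $K\supset K_0$. For the last assertion take $K_0=[R,R+1]$, which is contained in none of the sets $K_1\cup K_2$.
\end{proof}

This answers \cite[Question 4.7]{CM}. The other question of \cite{CM} is answered by the next result. The linear independence in its statement was asked for in \cite{ChMa}.

\begin{coro}
Let $z_0\in\C\setminus\Omega$. There are linearly independent functions $f_1,f_2\in H(\Omega)$ such that, for every $K\in\MM(\Omega)$:
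\begin{enumerate}
\item the sets $\omega(f_1,K)$ and $\omega(f_2,K)$ have non-empty interior, and their union is $A(K)$;
\item if $K$ contains a continuum through $z_0$, then neither $f_1$ nor $f_2$ is $K$-universal.
\end{enumerate}
\end{coro}

\begin{proof}
Let $\pp$ consist of those $\vp_j$ for which $\re\vp_j(z_0)>0$. By Mergelyan's theorem, $\omega(\pp,K)$ equals $\{h\in A(K):\re h(z_0)\geq0\}$ if $z_0\in K$, and $A(K)$ otherwise. The functions given by Theorem \ref{transfer} are dense, so two of them, $f$ and $g$, are linearly independent. Put $f_1=f$ and $f_2=-g$. Then (1) follows from (a). Under the assumption of (2), the component $K'$ of $K$ containing $z_0$ belongs to $\KK(\Omega)$. By (b), $-1\notin\omega(f_1,K')$ and $1\notin\omega(f_2,K')$.
\end{proof}

\section{Overconvergence forces pointwise universality}\label{sec-over}

In this section $f=\sum_ja_jz^j$ has radius of convergence exactly $1$. We write $S_n$ for $S_n(f)$ and consider the $G_\delta$ set
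\[
\mathcal D(f):=\{z\in\C:\ \{S_n(z):n\in\N\}\text{ is dense in }\C\}.
\]

\begin{thm}\label{rigid}$\,$
\begin{enumerate}[(a)]
\item Let $W=\{re^{i\theta}:1<r<R,\ \theta\in I\}$, where $R>1$ and $I$ is a non-empty open interval. If a subsequence of $(S_n)_n$ is uniformly bounded on $W$, then $\mathcal D(f)\cap W$ has positive area.
\item Let $W_0$ be an annulus $\{r_1<|z|<r_2\}$, $r_1\geq1$, from which one radial segment joining the two circles has been removed. If on each compact subset of $W_0$ some subsequence of $(S_n)_n$ is uniformly bounded, then almost every point of $W_0$ belongs to $\mathcal D(f)$.
\end{enumerate}
\end{thm}

The main ingredient is a statement about the coefficients of a single polynomial. If $P(w)=\sum_jc_jw^j$ is a polynomial with $\max_j|c_j|>1$, we put
\begin{equation}\label{nt}
T=\log\max_j|c_j|,\qquad n(t)=\max\{j:|c_j|\geq e^t\}\quad(0<t\le T).
\end{equation}
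Thus $n(t)$ is the index at which the coefficients fall below $e^t$ for good. The proposition says that, for a fixed proportion of levels $t$, they do not fall from much higher up.

\begin{prop}\label{key}
Let $0<\tau<\pi$ and $\gamma>\tau/\pi$. There is $M=M(\tau,\gamma)$ such that, if $P$ is as above and $|P|\le1$ on an arc of $\T$ of length $2\pi-2\tau$, then
\[
\big|\{t\in(0,T]:|c_{n(t)}|>e^{t+M}\}\big|\le\gamma T.
\]
\end{prop}

\begin{proof}
The set in question is empty if $T\le M$, so we assume that $T>M\geq2$. After a rotation, $|P(e^{i\theta})|\le1$ for $\tau\le|\theta|\le\pi$.

\medskip
\emph{Step 1: a monotone subharmonic majorant.} For $s=\sigma+iy$ put
\[
\phi(s)=\frac1{2\pi}\int_{-\tau}^{\tau}P(e^{i\theta})e^{-is\theta}\,d\theta.
\]
Then $|\phi(s)|\le\|P\|_\T e^{\tau|y|}$, and $|\phi(j)-c_j|\le1$ for all $j\in\Z$, where $c_j=0$ for $j<0$. Also $\phi(s)\to0$ as $\sigma\to\pm\infty$, locally uniformly in $y$. The function
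\[
V(s)=\sup_{u\geq0}\log^+|\phi(s+u)|
\]
is therefore continuous and subharmonic. Its restriction $x$ to $\R$ is non-increasing and Lipschitz. It equals $0$ near $+\infty$ and a constant $T'>0$ near $-\infty$. A function of exponential type $\tau<\pi$ satisfies $\sup_\R|\phi|\le C_\tau\sup_\Z|\phi|$ (Cartwright's theorem \cite[Chapter 10]{Boa}). Hence $T'\le T+C'_\tau$.

Let $p=-x'$, a bounded non-negative function with compact support, and let $\nu$ be the measure $p(\sigma)\,d\sigma$, of total mass $T'$. Define $w=x$ on $\R$ and
\[
w(s)=\tau|y|+\frac1\pi\int_\R\frac{|y|\,x(u)}{(\sigma-u)^2+y^2}\,du\qquad(y\neq0).
\]
In each half-plane, $V-\tau|y|$ is subharmonic and bounded above, so $\log|\phi|\le V\le w$. Since $V=w$ on $\R$, the continuous function $w$ has the sub-mean value property at real points. Thus $w$ is subharmonic in $\C$.

In the upper half-plane,
\[
G(s):=-w_\sigma+iw_y=i\tau+\frac i\pi\int_\R\frac{p(u)}{s-u}\,du
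\]
is holomorphic and has positive real part. Its boundary values are $p+iq$, where $q=\tau+\mathcal Hp$ and $\mathcal H$ is the Hilbert transform. The Riesz measure of $w$ is $\frac1\pi q(\sigma)\,d\sigma$, so $q\geq0$. As $\im G$ is the Poisson integral of $q$, the function $G$ takes its values in the closed first quadrant.

\medskip
\emph{Step 2: three estimates.} Let $g=e^{-i\pi/4}G^{3/2}$. For $0\le\beta\le\pi/2$ we have $\cos(3\beta/2-\pi/4)\geq2^{-1/2}\cos\beta$, so $\re g\geq2^{-1/2}(\re G)^{3/2}>0$. Moreover $G(iy)=i\tau+T'/(\pi y)+O(y^{-2})$ as $y\to\infty$, which gives $\pi y\re g(iy)\to\frac32\sqrt\tau\,T'$. By Herglotz's theorem, $\re g$ is the Poisson integral of a positive measure of mass $\frac32\sqrt\tau\,T'$. Fatou's lemma and H\"older's inequality yield
\begin{equation}\label{est1}
\int_\R p^{3/2}\le4T',\qquad\nu(E)\le(4T')^{2/3}|E|^{1/3}\quad(E\subset\R\text{ measurable}).
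\end{equation}

Next, for $L>0$ put $\Delta(\sigma)=w(\sigma-2L+2iL)-w(\sigma)$. Since $w$ is even in $y$, non-increasing in $\sigma$ and non-decreasing in $|y|$, we have $w\le w(\sigma)+\Delta(\sigma)$ on $D(\sigma,2L)$. Also
\[
\Delta(\sigma)-2\tau L=\int_0^{2L}(\re G+\im G-\tau)(\sigma-y+iy)\,dy.
\]
By Minkowski's inequality and the boundedness of $\mathcal H$ on $L^{3/2}$, the $L^{3/2}$ norm of this function is at most $CL\|p\|_{3/2}$. Chebyshev's inequality and \eqref{est1} then give, with another absolute constant $C$,
\begin{equation}\label{est2}
\nu(\{\Delta>2\tau L+A\})\le C(L/A)^{1/2}T'\qquad(A>0).
\end{equation}

Finally, put $k(u)=\log^+(L/|u|)$, so that $\int k=2L$. By Jensen's formula,
\[
J(\sigma):=\frac1{2\pi}\int_0^{2\pi}w(\sigma+Le^{i\theta})\,d\theta-w(\sigma)=\frac1\pi(k*q)(\sigma)\geq0.
\]
Convolution with the even function $k$ is self-adjoint on $L^2$ and commutes with the skew-adjoint operator $\mathcal H$. Hence $\int p\,(k*\mathcal Hp)=0$, and
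\begin{equation}\label{est3}
\int J\,d\nu=\frac{2L\tau}{\pi}\,T'.
\end{equation}

\medskip
\emph{Step 3: choice of constants.} Fix $\e\in(0,1)$ with $\e+\frac{\tau}{\pi(1-\e)}<\gamma$. Choose $L$ so large that $\sum_{j\in\Z}k(j-\sigma)\geq(2-\e)L$ for all real $\sigma$. Choose $A$ so that the right-hand side of \eqref{est2} is at most $\e T'$.

There is $M_1>0$, depending only on $\tau,\e,L,A$, with the following property. If $\sigma\in\R$ and $\psi$ is holomorphic in $D(0,2L)$, with $|\psi|\le e^{2\tau L+A}$, $|\psi(0)|=1$ and $|\psi|\le e^{-M_1}$ on $(\Z-\sigma)\cap[-L,L]$, then
\begin{equation}\label{jensen}
\frac1{2\pi}\int_0^{2\pi}\log|\psi(Le^{i\theta})|\,d\theta\geq2L(1-\e).
\end{equation}
Indeed, otherwise Montel's theorem gives a sequence of counterexamples converging to a function that is non-zero at $0$ and vanishes on the intersection of $(-L,L)$ with a translate of $\Z$. Hurwitz's theorem and Jensen's formula then contradict the choice of $L$.

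\medskip
\emph{Step 4: counting the levels.} The interval $(0,T]$ splits into maximal intervals $(t_1,t_2]$ on which $n(t)$ has a constant value $n$. For such an interval, $|c_n|=e^{t_2}$ and $|c_j|\le e^{t_1}$ for $j>n$. The set to be estimated is contained in the union of the \emph{long} intervals, those with $t_2-t_1>M$. There are at most $T/M$ of them. Discarding a set of measure at most $(M_1+2)T/M$, we consider only the levels $t\in(t_1+M_1+1,t_2-1)$ in long intervals.

For such a level, $x(n)\geq\log|\phi(n)|>t$. Let $\sigma=\sigma(t)$ be the largest solution of $x(\sigma)=t$. Then $\sigma>n$ and $\log|\phi(\sigma)|=w(\sigma)=t$. The map $t\mapsto\sigma(t)$ sends Lebesgue measure on $(0,T')$ to $\nu$. We distinguish three cases.
\begin{itemize}
\item $\sigma\le n+L$. By \eqref{est1}, these levels have total measure at most $(4T')^{2/3}(LT/M)^{1/3}$.
\item $\Delta(\sigma)>2\tau L+A$. These levels have measure at most $\e T'$.
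\item Neither holds. Then every integer $j$ with $|j-\sigma|\le L$ exceeds $n$, so $|\phi(j)|\le e^{t_1}+1\le e^{t-M_1}$. We can apply \eqref{jensen} to $\psi=e^{-t}\phi(\sigma+\cdot)$, and we get $J(\sigma)\geq2L(1-\e)$. By \eqref{est3}, these levels have measure at most $\frac{\tau}{\pi(1-\e)}T'$.
\end{itemize}
Since $T'/T\le1+C'_\tau/M$, the sum of the four contributions is at most $\gamma T$ once $M$ is large enough in terms of $\tau$ and $\gamma$.
\end{proof}

We now return to $f$. For integers $C,m\geq1$, let $E_{C,m}$ be the set of points $z\neq0$ for which there are $n\geq m$ and $\alpha,\beta\in\C$, with $|\alpha|\le C$ and $1/C\le|\beta|\le C$, such that
\[
\max_{|\xi|\le m}\big|S_n(ze^{\xi/n})-\alpha-\beta e^\xi\big|<1/m.
\]
These sets are open and decrease with $m$. We put $E=\bigcup_C\bigcap_mE_{C,m}$.

\begin{lemma}\label{density}
Almost every point of $E$ belongs to $\mathcal D(f)$.
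\end{lemma}

\begin{proof}
Fix an open disc $U$, and let $Z$ be the closed set of points $z$ such that $S_n(z)\notin U$ for all $n$. If $z\in E$, then along a subsequence $S_n(ze^{\xi/n})$ converges locally uniformly to some $\alpha+\beta e^\xi$ with $\beta\neq0$. This limit maps some closed disc $U'$ into $U$. So, for large $n$ in the subsequence, the set $\{ze^{\xi/n}:\xi\in U'\}$ misses $Z$. This set has area comparable to $n^{-2}$ and lies within $O(1/n)$ of $z$. Hence $z$ is not a density point of $Z$, and $E\cap Z$ has area zero. We conclude by letting $U$ run over a countable basis.
\end{proof}

The next lemma converts the levels of Proposition \ref{key} into points of $E_{C,m}$ on a given ray. The exceptional set of radii is handled as in Wiman--Valiron theory.

\begin{lemma}\label{window}
Let $0<\tau<\pi$ and $W=\{e^{\ell+i\theta}:a<\ell<b,\ \theta\in I\}$, where $a\geq0$ and $I$ is an open interval of length greater than $2\pi-2\tau$. Assume that $|S_N|\le H$ on $W$ for all $N$ in an infinite set $\mathcal N$. Fix $\theta\in I$, $a<a''\le a'<b'<b$, $A\geq1$ and $\gamma>\tau/\pi$. There is $C$ with the following property.

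For every $m$ there is a measurable set $\mathcal R\subset[a',b']$ with $|[a',b']\setminus\mathcal R|\le3b'/A$, and for each $\ell\in\mathcal R$ there are $T>0$, a non-increasing step function $n(\cdot)$ on $(0,T]$ with positive integer values, and a measurable set $\mathcal G\subset(0,T]$, such that:
\begin{enumerate}
\item $n(t)\le6A\,n(T)$ for all $t$, and $T/n(T)\le\ell+1/m$;
\item $|(0,T]\setminus\mathcal G|\le\gamma T$;
\item if $t\in\mathcal G$ and $\ell-t/n(t)\geq a''$, then $e^{\ell-t/n(t)+i\theta}\in E_{C,m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $N\in\mathcal N$ large, depending on $m$. All estimates below are uniform in $\ell\in[a',b']$.

\medskip
\emph{The set $\mathcal R$.} The function
\[
B(\ell)=\log\Big(1+\sum_{j\le N}|a_j|e^{j\ell}\Big)
\]
is positive, convex and increasing. As $N\to\infty$, it tends to infinity at each $\ell>0$ and stays bounded at each $\ell<0$. Convexity on $[-\e,a']$, for arbitrarily small $\e$, shows that $B(0)=o(B(a'))$.

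Define $\ell_k$ by $B(\ell_k)=2^k$. For large $N$, if $[\ell_k,\ell_{k+1})$ meets $[a',b']$, then $\ell_{k-1}$ exists and is positive. For $\ell\in[\ell_k,\ell_{k+1})\cap[a',b']$ put $\lambda=\ell_{k+1}-\ell$. We declare that $\ell\in\mathcal R$ if $\lambda\geq2^{-k}$ and $A\lambda\geq\ell-\ell_{k-1}$. The excluded set has measure at most
\[
\sum_k\Big(2^{-k}+\frac{\min(\ell_{k+1},b')-\ell_{k-1}}{A}\Big)\le\frac4{B(a')}+\frac{2b'}A\le\frac{3b'}{A}.
\]
For $\ell\in\mathcal R$, writing $B=B(\ell)$, we have
\begin{equation}\label{regular}
\lambda\geq1/B,\qquad B(\ell+\lambda)\le2B,\qquad B(\ell-A\lambda)\le B/2.
\end{equation}

\medskip
\emph{The function $n(\cdot)$.} Let $\ell\in\mathcal R$ and $z_0=e^{\ell+i\theta}$. Put $c_j=(S_N(z_0)-S_j(z_0))/H'$ for $0\le j\le N$, and $c_j=0$ for $j>N$. Then
\[
P(w):=\sum_jc_jw^j=\frac{S_N(z_0w)-S_N(z_0)}{H'(w-1)}.
\]
Since $z_0$ stays in a compact subset of $W$, Schwarz's lemma allows us to fix $H'\geq1$, independent of $N$ and $\ell$, so that $|P|\le1$ on an arc of $\T$ of length $2\pi-2\tau$. Define $T$ and $n(t)$ by \eqref{nt}.

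Let $N'=2B/\lambda\le2B^2$. For $j\geq N'$, \eqref{regular} gives $\sum_{j<i\le N}|a_i|e^{i\ell}\le e^{2B-j\lambda}\le1$. Hence $n(t)\le N'$ for all $t>0$. Since $|a_i|e^{i\ell}=H'|c_{i-1}-c_i|$ for $1\le i\le N$, we also get
\[
e^B\le2+|a_0|+2H'(N'+1)\max_j|c_j|.
\]
So $T\geq B-O(\log B)$, which tends to infinity with $N$. Next,
\[
H'e^T\le H+|S_{n(T)}(z_0)|\le H+e^{A\lambda n(T)+B/2},
\]
so that $n(T)\geq B/(3A\lambda)=N'/(6A)$ for large $N$. Finally, for every $\e>0$ we have $|S_n(z_0)|\le C_\e e^{(\ell+\e)n}$. Therefore $n(T)\to\infty$ and $T/n(T)\le\ell+o(1)$. This proves (1).

\medskip
\emph{The set $\mathcal G$.} Fix $\gamma'\in(\tau/\pi,\gamma)$, put $\kappa=(\gamma-\gamma')/2$, and let $M=M(\tau,\gamma')$ be given by Proposition \ref{key}. For large $N$ we have $\kappa T>1$. Let $\mathcal G$ be the set of $t\in[\kappa T,T]$ such that
\[
|c_{n(t)}|\le e^{t+M}\quad\text{and}\quad n(t-1)-n(t)\le\frac{N'}{\kappa T}.
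\]
Since $\int_1^T(n(t-1)-n(t))\,dt\le N'$, the last condition fails on a set of measure at most $\kappa T$. This proves (2).

Let $t\in\mathcal G$, $n=n(t)$ and $\rho=e^{-t/n}$. Summation by parts gives
\begin{equation}\label{abel}
S_N(z_0w)-S_n(z_0w)=H'c_nw^{n+1}g(w),\qquad g(w)=1-(1-w)\sum_{i\geq1}\frac{c_{n+i}}{c_n}w^{i-1}.
\end{equation}
The ratios $c_{n+i}/c_n$ have modulus at most $1$, and at most $1/e$ when $i>n(t-1)-n$. Consequently
\[
2\geq|g(\rho)|\geq(1-e^{-1})\rho^{\,n(t-1)-n}\geq(1-e^{-1})e^{-6A/\kappa}.
\]
Put $w=\rho e^{\xi/n}$. If $|\xi|\le t/2$, then $|1-w|\le3t/(2n)$ and $1-|w|\geq1-e^{-t/(2n)}$. As $t/n\le b'+1$, it follows that $|g(w)|\le1+|1-w|/(1-|w|)$ is bounded by a constant depending only on $b'$. By Cauchy's estimates, $g(w)=g(\rho)+O(m/t)$ for $|\xi|\le m$. Let $z=\rho z_0$. Since $t,n\to\infty$, \eqref{abel} becomes
\[
S_n(ze^{\xi/n})=S_N(ze^{\xi/n})+\beta e^\xi+o(1),\qquad\beta=-H'c_ne^{-t}\rho\,g(\rho),
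\]
uniformly for $|\xi|\le m$. Here $|\beta|$ is bounded above and below by positive constants independent of $m$, $N$, $\ell$ and $t$. If $\log|z|\geq a''$, then $z$ lies in a fixed compact subset of $W$, so $S_N(ze^{\xi/n})=S_N(z)+o(1)$. This proves (3), with $\alpha=S_N(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
We use two remarks. First, in Lemma \ref{window} the map $t\mapsto\ell-t/n(t)$ is strictly decreasing and piecewise linear. It therefore sends a set $\mathcal G'\subset(0,T]$ to a set of measure $\int_{\mathcal G'}dt/n(t)$. We call the images of points of $\mathcal G$ \emph{good}. Second, suppose that to each $\ell\in\mathcal R$ is attached an interval $[\ell-\Lambda,\ell]$, with $\Lambda>0$ bounded. By the basic covering lemma, some of these intervals are pairwise disjoint and have total length at least $|\mathcal R|/5$.

\medskip
(a) Take $a=0$, $b=\log R$, $a'=b/4$, $b'=3b/4$ and $A=12$. Take $\tau<\pi$ so close to $\pi$ that the length of $I$ exceeds $2\pi-2\tau$, and take $\gamma\in(\tau/\pi,1)$. Put $c=(1-\gamma)b/1440$ and $a''=c/3$. Fix $\theta\in I$, let $C$ be given by Lemma \ref{window}, and let $m\geq3/c$.

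We have $|\mathcal R|\geq b/4$. For $\ell\in\mathcal R$ put $\Lambda=T/n(T)$. By (1) and (2), the interval $[\ell-\Lambda,\ell]$ contains a set of good points of measure at least $(1-\gamma)\Lambda/72$. The second remark gives a set of good points of measure at least $c$, contained in $[-1/m,b']$. By (3),
\[
\big|\{\ell\in[a'',b']:e^{\ell+i\theta}\in E_{C,m}\}\big|\geq c/3.
\]
Letting $m\to\infty$, we get the same inequality with $E$ in place of $E_{C,m}$. This holds for all $\theta\in I$, so Fubini's theorem and Lemma \ref{density} give (a).

\medskip
(b) Fix a direction $\theta$ other than that of the slit, and an interval $[a'',b']\subset(\log r_1,\log r_2)$ of length $2h$ and midpoint $a'$. Choose $A\geq\max(1,6b'/h)$, and positive integers $i_0$ and $s$ with
\[
2^{-i_0}(b'+1)\le h\quad\text{and}\quad2^s\geq6A.
\]
Put $\gamma=2^{-i_0-s-2}$ and take $0<\tau<\pi\gamma$. There is an annular sector $W$, relatively compact in $W_0$ and of opening greater than $2\pi-2\tau$, that contains $\{e^{\ell+i\theta}:a''\le\ell\le b'\}$. By assumption, Lemma \ref{window} applies to $W$. It gives a constant $C$ and, for each $m$, a set $\mathcal R$ with $|\mathcal R|\geq h/2$.

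Let $\ell\in\mathcal R$. By (1) and the choice of $s$, there is $i$ with $i_0\le i<i_0+s$ such that $t_0=2^{-i}T$ satisfies $n(t_0/2)\le2n(t_0)$. Put $\Lambda=t_0/n(t_0)$. Then $\Lambda\le2^{-i_0}T/n(T)\le h$. Since $\gamma T\le t_0/4$, we have $|\mathcal G\cap[t_0/2,t_0]|\geq t_0/4$. So the interval $[\ell-\Lambda,\ell]$, which lies in $[a'',b']$, contains a set of good points of measure at least $\Lambda/8$. Using the second remark and (3), and letting $m\to\infty$, we obtain
\[
\big|\{\ell\in[a'',b']:e^{\ell+i\theta}\in E\}\big|\geq\frac h{80}=\frac{b'-a''}{160}.
\]
The interval $[a'',b']$ was arbitrary. By Lebesgue's density theorem, $e^{\ell+i\theta}\in E$ for almost every $\ell\in(\log r_1,\log r_2)$. Fubini's theorem and Lemma \ref{density} finish the proof.
\end{proof}

\begin{coro}\label{over}
Let $f$ be a power series with radius of convergence $1$.
\begin{enumerate}
\item If a subsequence of $(S_n)_n$ converges uniformly near a point $\zeta\in\T$, then $\mathcal D(f)$ meets every neighbourhood of $\zeta$ in a set of positive area.
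\item If $\omega(f,K)\neq\emptyset$ for every continuum $K\in\KK(\D)$, then almost every point of $\C\setminus\D$ belongs to $\mathcal D(f)$.
\end{enumerate}
\end{coro}

\begin{proof}
For (1), apply Theorem \ref{rigid}(a) to small sectors near $\zeta$. For (2), note that each compact subset of a slit annulus is contained in a closed annular sector belonging to $\KK(\D)$, and apply Theorem \ref{rigid}(b).
\end{proof}

For example, the Porter-type series $\sum_k(z(1+z)/2)^{3^k}$ has radius $1$ and is overconvergent in $\{|z(1+z)|<2\}$. Its Taylor partial sums are therefore dense in $\C$ on a set of positive area near each point of $\T\setminus\{1\}$.

\begin{rem}{\rm
The zeros of the partial sums of an overconvergent series accumulate at every point of a set of positive area. This complements Jentzsch's theorem and the results of Erd\H os and Fried \cite{EF}. Indeed, choose the sector $W$ in Theorem \ref{rigid}(a) so that $|S_N|$ is also bounded below on $W$ along the overconvergent subsequence. Since $\alpha=S_N(z)$ in Lemma \ref{window}, the proof goes through with the condition $|\alpha|\geq1/C$ added to the definition of $E_{C,m}$. The limits $\alpha+\beta e^\xi$ then have zeros, and Hurwitz's theorem applies.}
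\end{rem}

\begin{rem}{\rm
Theorem \ref{transfer}(b) cannot be extended to singletons. Take $\Omega=\D$ and $\pp=(0,1,0,1,\dots)$, and let $f$ be any function satisfying the conclusion of that theorem. It has two limit functions on an arc of $\T$, so its radius of convergence is $1$. By Corollary \ref{over}(2), $\omega(f,\{z\})=\C$ for almost every $z\notin\D$, although $\omega(f,K)=\{0,1\}$ for every $K\in\KK(\D)$.}
\end{rem}

This last remark concerns all points at once. For one fixed totally disconnected set, our results leave the following problem open.

\begin{quest}
Let $K\in\MM(\Omega)$ be totally disconnected. Is every closed subset of $A(K)$ equal to $\omega(f,K)$ for some $f\in H(\Omega)$?
\end{quest}

\end{document}
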